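# Exact statistical mechanics of double-stranded semi-flexible polymers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We treat the railway-track model of a double-stranded semi-flexible polymer with all its local constraints kept exactly. We prove that in every dimension $d\ge3$ the bond-director correlation passes, on cooling, from exponential to oscillatory decay. The oscillation is present at the lowest temperatures if and only if $d\ge5$. In $d=3$ and $4$ the transition is re-entrant, and a narrow three-dimensional ribbon has a positive correlation at all distances. The mean-field transition temperature is recovered as $d\to\infty$. These results account for the disagreement between mean-field theory and simulation.

PACS numbers: 87.15.By, 36.20.Ey, 61.25.Hq

DNA, actin and ladder polymers consist of two stiff strands bound side by side, a feature absent from the worm-like chain [1]. The railway-track model [2] is the simplest one that retains it. Liverpool, Golestanian and Kremer (LGK) [3] studied a version with rigid bonds of length $a$ between strands of stiffness $\kappa$. Imposing the constraints on average, they predicted that the bond-director correlation oscillates at all temperatures below $T_c\simeq4.27\kappa/dk_Ba$. A $1/d$ expansion was argued to leave this unchanged [3,4]. Mergell, Ejtehadi and Everaers [5], using simulation and scaling arguments in $d=3$, confirmed the predicted length scale but found no oscillation. Solutions of other ribbon models [6] do not settle the matter, since their energies are different. In this Letter we settle it for the LGK Hamiltonian itself.

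Let $\ell_p=\kappa/k_BT$, and let $C=\langle{\bf n}(s)\cdot{\bf n}(0)\rangle$ be the bond-director correlation of an infinite chain. We call $C$ *overdamped* or *underdamped* if, as $s\to\infty$,
$$C=e^{-s/\ell_{\rm BP}}[A+o(1)]\qquad\text{or}\qquad C=e^{-s/\ell_{\rm BP}}[A\cos(2\pi s/H+\phi)+o(1)],$$
respectively, with $A>0$ and finite pitch $H$. We prove the following.

1. For every $d\ge3$, $C$ is overdamped and everywhere positive when $a/\ell_p>4\sqrt{2/(d-2)}$.
2. $C$ is underdamped in an open interval of temperatures around $a/\ell_p=10/3$ in $d=3$, and around $a/\ell_p=8/5$ in $d=4$.
3. At all sufficiently low temperatures, $C$ is overdamped in $d=3,4$ and underdamped in each $d\ge5$. In $d=3$ it is overdamped and everywhere positive whenever $a\le\ell_p/4$.
4. As $T\to0$, $\ell_{\rm BP}/(\ell_pa^2)^{1/3}$ has a finite positive limit. So does $H/(\ell_pa^2)^{1/3}$ for $d\ge5$.
5. If $da/\ell_p$ is fixed below (above) $16/(1+\sqrt2)^{3/2}\simeq4.27$, then $C$ is underdamped (overdamped) for all large $d$.
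6. The free energy is analytic for $T>0$. The tangent-persistence length obeys $2\ell_p\le(d-2)\ell_{\rm TP}\le4\ell_p$.

In $d=3$, mean-field theory thus gives the wrong type of decay both for $a\le\ell_p/4$ and at $a=10\ell_p/3$.

The strands have unit tangents ${\bf t}_1,{\bf t}_2$ and separation ${\bf r}_1-{\bf r}_2=a{\bf n}$. The model of Ref. [3] is
$${\cal H}=\frac\kappa2\int ds\,({\bf t}_1'^2+{\bf t}_2'^2),\qquad {\bf n}^2={\bf t}_i^2=1,\quad{\bf n}\cdot{\bf t}_i=0,\quad a{\bf n}'={\bf t}_1-{\bf t}_2 .$$
We solve the constraints with a frame $R(s)\in SO(d)$ that is parallel-transported along the curve ${\bf n}(s)$. Fix a unit vector ${\bf e}$ and put $m=d-2$. Write ${\bf n}=R{\bf e}$ and ${\bf t}_i=R{\bf u}_i$, with ${\bf u}_i$ on the unit sphere $S^m$ orthogonal to ${\bf e}$. In terms of $\sigma=s/4\ell_p$, $g=4\ell_p/a$ and ${\bf v}=({\bf u}_1-{\bf u}_2)/2$,
$$dR/d\sigma=R\Omega,\qquad\Omega=2g({\bf v}{\bf e}^T-{\bf e}{\bf v}^T).$$
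Every pair of paths ${\bf u}_i$ gives an allowed ribbon, and every ribbon arises in this way. Let $2\theta$ be the angle between the strands, and set $x=|{\bf v}|=\sin\theta$ and $y=x^2$. Since $|{\bf n}\cdot{\bf t}_i'|=2y/a$,
$$\frac{\cal H}{k_BT}=\int d\sigma\left[\tfrac18(\dot{\bf u}_1^2+\dot{\bf u}_2^2)+g^2y^2\right].\tag1$$
For a straight ribbon in $d=3$ this is the quartic twist energy found in Ref. [4] (see also Ref. [5]). As for a single worm-like chain, we integrate each tangent uniformly over its allowed directions. The ${\bf u}_i$ are then two Brownian motions on $S^m$, weighted by $\exp(-g^2\int y^2d\sigma)$.

The transfer operator is $-2(\nabla_1^2+\nabla_2^2)+g^2y^2$. On functions of $\theta\in[0,\pi/2]$, with normalized weight $\varpi\propto(\sin2\theta)^{m-1}$, it is
$$h_0=-\partial_\theta^2-2(m-1)\cot2\theta\,\partial_\theta+g^2y^2 .$$
The components of ${\bf v}$ have kinetic eigenvalue $2m$, and $\hat{\bf v}={\bf v}/x$ is constant along the gradient of $\theta$. The same holds for ${\bf w}=({\bf u}_1+{\bf u}_2)/2$. On functions $\chi(\theta)\hat{\bf v}$ and $\chi(\theta)\hat{\bf w}$ the operator is therefore
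$$h_1=h_0+1+\frac{m-1}{y},\qquad h_2=h_0+1+\frac{m-1}{1-y},$$
respectively. The boundary conditions are those of smooth functions on $S^m\times S^m$. For $m=1$, $h_0$ has Neumann conditions, and $h_1$ differs by a Dirichlet condition at $\theta=0$.

Let $E_i<E_i'$ be the two lowest levels of $h_i$, and put
$$\Delta=E_1-E_0,\qquad\Delta'=E_1'-E_0,\qquad\Gamma=E_0'-E_0,\qquad D_i=h_i-E_0 .$$
The normalized ground state $\psi>0$ of $h_0$ gives the thermal weight $\psi^2$. It decreases with $\theta$, because $\varpi\psi'$ vanishes at both ends and its derivative $\varpi(g^2y^2-E_0)\psi$ changes sign once, from negative to positive. Hence $\langle y\rangle\le1/2$. Direct calculation gives $D_1(x\psi)=2mx\psi-2\cos\theta\,\psi'$ and $(x\psi,D_1x\psi)=m$. Barta's inequality [7] and the variational principle then give
$$2m\le\Delta\le\delta\equiv m/\langle y\rangle .\tag2$$

The interaction free energy per unit length is $k_BTE_0/4\ell_p$. It is analytic because $E_0$ is simple and isolated [8], so the specific-heat divergence reported in Refs. [3,4] does not occur. The midcurve tangent is $R{\bf w}$, and $\Omega{\bf w}=0$. Its correlation is therefore $(\psi\cos\theta,e^{-\sigma D_2}\psi\cos\theta)$, a positive mixture of exponentials. The lowest level of $D_2$ lies between $m$ and $m/\langle1-y\rangle\le2m$. This proves result 6.

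For the bond director, $\Omega$ couples $f(\theta){\bf e}$ to $\chi(\theta)\hat{\bf v}$. The Feynman–Kac formula gives exactly
$$C=(p_0,e^{-\sigma K}p_0),\qquad K=\begin{pmatrix}D_0&V\\-V&D_1\end{pmatrix},\quad V=2gx,\quad p_0=\begin{pmatrix}\psi\\0\end{pmatrix}.\tag3$$
Since $e^{-\sigma K}$ is compact, the tail of $C$ is governed by discrete eigenvalues. An eigenvector $c=(f,\chi)$ with eigenvalue $\lambda$ satisfies
$${\rm Re}\lambda\,(\|f\|^2+\|\chi\|^2)=(f,D_0f)+(\chi,D_1\chi),\qquad{\rm Im}\lambda\,(\|f\|^2-\|\chi\|^2)=0.\tag4$$
$K$ is symmetric for the bilinear form $[c,c]=\int\varpi(f^2-\chi^2)$. A simple eigenvalue thus contributes $(\psi,f)^2e^{-\lambda\sigma}/[c,c]$ to $C$. By Eq. (4), $(\psi,f)\ne0$ whenever ${\rm Re}\lambda<\min(\Delta,\Gamma)$. We write $W^2=\|V\psi\|^2=4g^2\langle y\rangle$ and derive three criteria.

**(A)** *Let $S(\lambda)=D_0-\lambda+V(D_1-\lambda)^{-1}V$. If $S(\lambda_*)$ has a negative expectation value for some $0<\lambda_*\le\min(\Delta/2,\Gamma)$, then $C$ is overdamped.*

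Indeed $S(0)>0$, so $S$ has a kernel at some point of $(0,\lambda_*)$, and that point is an eigenvalue of $K$. By Eq. (4), any eigenvalue with ${\rm Re}\lambda<\lambda_*$ has $\|f\|>\|\chi\|$ and is real. Its eigenspace is one-dimensional because $(\psi,f)\neq0$. For a real eigenvector $[c,c]>0$, which excludes a Jordan block and makes the amplitude positive.

**(B)** *If $\Delta>2W$ and $\Gamma>W$, then $C$ is overdamped and $C\ge e^{-W\sigma}$ for all $\sigma\ge0$.*

The first claim follows from (A) with trial function $\psi$ and $\lambda_*=W$. For the second, write $e^{-\sigma K}p_0=(C\psi+f_\perp,\chi)$ and $P=C^2-\|f_\perp\|^2-\|\chi\|^2$. Then
$$\dot P/2\ge-2W|C|\,\|\chi\|+\Gamma\|f_\perp\|^2+\Delta\|\chi\|^2\ge-WP .$$
Hence $C^2\ge P\ge e^{-2W\sigma}$, and $C$ cannot change sign.

**(C)** *Put $B=16g^2/\Gamma$ and $\Delta_\perp=\Delta+\Delta'-\delta$. Then $C$ is underdamped if, for some $0<\mu<\min(\Gamma,\Delta_\perp)$,*
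$$\mu>\delta+\frac B{\Gamma-\mu},\qquad\lambda+\frac{W^2}\lambda>\delta+\frac B{\Gamma-\lambda}\quad\text{for }0<\lambda\le\mu.\tag5$$

To see this, project [9] on $p_0$ and $p_1=(0,V\psi/W)$. We have $Kp_0=-Wp_1$ and $Kp_1=Wp_0+\delta p_1+(b,q)$, with $(b,q)$ orthogonal to both. The spectral gap gives $\Gamma\,{\rm var}\,y\le\langle(\partial_\theta y)^2\rangle\le4\langle y\rangle$, so $\|b\|^2=4g^2\,{\rm var}\,y/\langle y\rangle\le B$.

On the orthogonal complement $D_0\ge\Gamma$, and $D_1\ge\Delta_\perp$ by Ky Fan's inequality [7]. For ${\rm Re}\lambda\le\mu$, the compression $K_\perp$ therefore has a uniformly bounded resolvent. Let $(f,\chi)=(K_\perp-\lambda)^{-1}(b,q)$ and $\Sigma=\int\varpi(bf-q\chi)$. Then
$$(p_0,(K-\lambda)^{-1}p_0)=\frac{\delta-\lambda+\Sigma}{\lambda F},\qquad F=\lambda+\frac{W^2}\lambda-\delta-\Sigma .$$
The eigenvalues in this half-plane are the zeros of $F$, and the numerator does not vanish at them. The equation for $(f,\chi)$ gives ${\rm Re}\int\varpi(bf+q\chi)\ge(\Gamma-{\rm Re}\lambda)\|f\|^2$, so
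$${\rm Re}\,\Sigma\le2\|b\|\|f\|-(\Gamma-{\rm Re}\lambda)\|f\|^2\le B/(\Gamma-{\rm Re}\lambda).$$
By the first inequality in Eq. (5), ${\rm Re}F>0$ on the line ${\rm Re}\lambda=\mu$. Since $F=\lambda+O(1)$ at infinity and $F$ has one pole, the argument principle gives exactly two zeros. Negative zeros are excluded by Eq. (4), and positive ones by the second inequality. The zeros are therefore a simple conjugate pair.

Result 1 now follows from (B). For $g^2<m/2$ we have $W<\sqrt m\le\Delta/2$. Also $\Gamma\ge4m-g^2>W$, because the second level of $h_0$ at $g=0$ is $4m$.

We turn to intermediate temperatures, taking $(m,g)=(1,6/5)$ and $(2,5/2)$. At $g=0$ the eigenfunctions of $h_0$ (even $j$) and $h_1$ (odd $j$) are polynomials $Z_j(x)$, with $Z_0=1$ and $Z_1=x$:

- For $m=1$ they are Chebyshev polynomials. For $j\ge1$, $xZ_j=(Z_{j+1}+Z_{j-1})/2$ and $\|Z_j\|^2=1/2$. The levels are $\epsilon_j=0,2,4,10,16,26,\dots$
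- For $m=2$ they are Zernike polynomials. The same recurrence holds for odd $j$, while $xZ_{2l}=[(l+1)Z_{2l+1}+lZ_{2l-1}]/(2l+1)$ and $\|Z_j\|^2=1/(j+1)$. The levels are $\epsilon_j=0,4,8,16,24,36,\dots$

In this basis $L=K+E_0$ acts as $(Lc)_j=\epsilon_jc_j+g^2(x^4c)_j+(-1)^j2g(xc)_j$.

We first bound $h_1$ from below. Apply $2|\alpha\beta|\le|\alpha|^2/t+t|\beta|^2$, with $t=\epsilon_3-\epsilon_2$, to the coupling of $Z_1$ to the higher odd states. This bounds $h_1$ by a diagonal operator with entries $\epsilon_j-t$ for $j\ge3$ and first entry
$$\epsilon_1+g^2\langle y^2\rangle_1-g^4\,{\rm var}_1(y^2)/t\ \ge\ \epsilon_* .$$
The mean and variance, taken in the state $Z_1$, are $(5/8,13/128)$ for $m=1$ and $(1/2,1/12)$ for $m=2$. We may therefore take $\epsilon_*=2.86$ and $6.7$. Let a prime on $L$ or on a vector denote restriction to $j\ge1$. The Hermitian part of $L'$ is bounded below by the diagonal operator equal to $\epsilon_*$ for $j\le3$ and to $\epsilon_4$ for $j\ge4$.

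Take a trial vector $c=(1,c_1,\dots,c_J)$ and a trial eigenvalue $E_*$, with residual $\rho=(L-E_*)c$. At $E=E_*+\zeta$ the Schur complement of $L-E$ on $Z_0$ is exactly
$$[c,\rho]-\zeta[c,c]-[\rho'-\zeta c',(L'-E)^{-1}(\rho'-\zeta c')].$$
Split $\rho'$ into $\rho_h$ ($j\le J$) and $\rho_t$ ($j>J$), and put $\bar E={\rm Re}E_*+z<\epsilon_*$. By Rouché's theorem, $L$ has an eigenvalue within distance $z$ of $E_*$ if
$$z\,|[c,c]|>|[c,\rho]|+\frac{(\|\rho_h\|+z\|c'\|)^2}{\epsilon_*-\bar E}+\frac{\|\rho_t\|^2}{\epsilon_4-\bar E}.\tag6$$
The following choices satisfy this. The first five rows are exact inputs, and the rest follows by rational arithmetic.

| | $d=3$ | $d=4$ |
|---|---|---|
| $E_*;\ z$ | $2.2+0.4i;\ 0.05$ | $4.8+1.1i;\ 0.2$ |
| $c_1$ | $1.68+0.44i$ | $1.47+0.58i$ |
| $c_2$ | $-0.96-0.34i$ | $-0.92-0.33i$ |
| $c_3$ | $-0.22-0.08i$ | $-0.47-0.22i$ |
| $c_4$ | $0.03+0.016i$ | none ($J=3$) |
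| $\lvert[c,c]\rvert$ | $>0.43$ | $>0.75$ |
| $\lvert[c,\rho]\rvert$ | $<0.004$ | $<0.004$ |
| $\lVert c'\rVert$ | $<1.44$ | $<1.28$ |
| $\lVert\rho_h\rVert$ | $<0.015$ | $<0.046$ |
| $\lVert\rho_t\rVert^2$ | $<0.0041$ | $<1.22$ |
| Eq. (6) | $0.0215>0.017$ | $0.15>0.123$ |

There is thus a non-real conjugate pair with real part below $\bar E$. By Ky Fan's inequality, the real parts of any three eigenvalues of $L$, counted with multiplicity, sum to at least $E_0+\epsilon_*+\epsilon_2$. This exceeds $3\bar E$. In $d=3$ it is enough that $E_0\ge0$, and in $d=4$ Temple's inequality [7] with a constant trial function gives $E_0>1.4$.

The pair is therefore simple and decays more slowly than every other mode. Its amplitude is nonzero because $\bar E<\epsilon_*\le\min(E_1,E_0')$. The inequalities are strict and so persist for nearby $g$. This proves result 2.

At low temperature we put $G=g^{2/3}$, and begin with the explicit bound in $d=3$. The condition $a\le\ell_p/4$ implies $G>6.25$. The trial function $\cos^k\theta$ with $k=3(G-1)/2$ then gives
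$$E_0\le\frac{k^2}{2k-1}+\frac{3G^3}{9G^2-1}\le\frac{13}{12}G-0.47 .$$
For $E_1$ we use Barta's inequality with $\chi=x\exp(-\alpha Y/2-\beta Y^2/4)$, where $Y=Gy$. Writing $w=\alpha+\beta Y$,
$$\frac{h_1\chi}{G\chi}=\frac2G+\Big(3-\frac{4Y}G\Big)w+Y\Big(1-\frac YG\Big)(2\beta-w^2)+Y^2 .$$
For $(G,\alpha,\beta)=(10,1.17,0.37)$ and $(6.25,1.1,0.4)$ this equals, respectively,
$$3.71+0.0131Y+Y^2(0.04909-0.05032Y+0.01369Y^2)\ge3.71,$$
$$3.62+Y[0.016+0.0016Y+0.0256(Y-1.25)^2(Y+1.75)]\ge3.62 .$$
Now $(E_1-1)/G$ is the lowest level of $-\partial_r^2+G^2\sin^4(r/\sqrt G)$ on $[0,\pi\sqrt G/2]$. Raising $G$ from a value $G_1$ raises the potential and adds an interval on which it is at least $G_1^2$. Neumann bracketing therefore gives $(E_1-1)/G\ge3.61$ for $G\ge10$, and $(E_1-1)/G\ge3.46$ for $6.25\le G\le10$.

In both ranges $\Delta>2.52G$, so $\Delta^3>16g^2$. Equation (2) then gives $4W^2\le16g^2/\Delta<\Delta^2$. Dirichlet–Neumann interlacing gives $\Gamma\ge\Delta-1\ge\Delta/2>W$. Hence (B) applies, which proves result 3 for $d=3$.

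For general $d$, set $\theta=r/\sqrt G$, measure $K$ in units of $G$, and let $G\to\infty$. The coefficients converge locally uniformly, so the resolvents and their adjoints converge strongly. The rescaled potential is at least $(2r/\pi)^4$. The resolvents are therefore collectively compact, the convergence holds in norm, and eigenvalues converge with their multiplicities [8]. Also $G\langle y\rangle\to\langle r^2\rangle$, since $\langle r^4\rangle$ stays bounded.

In the limit $V=2r$, while $h_0$ and $h_1$ become the radial quartic oscillator $p^2+r^4$ in $N=m$ and $N=m+2$ dimensions. It suffices to verify (A) or (C), with strict inequalities, for this limit. For $d=3$ the limit of $L$ is equivalent to $p^2+r^4+i\alpha r$ on the line, with $\alpha=2$. Its lowest two levels are known numerically to merge only at $\alpha\simeq3.17$ [10], which agrees with the proof just given.

Let $e_j(N)$ be the radial quartic levels. Write $p^2+r^4=h_\nu+Q^2$, where $h_\nu=p^2+\nu^2r^2-\nu^4/4$ and $Q=r^2-\nu^2/2$. Dropping $Q^2$ and optimizing $\nu$ gives a lower bound, and a Gaussian trial state gives an upper bound:
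$$e_j(N)\ge\tfrac34(N+4j)^{4/3},\qquad e_0(N)\le\tfrac34N(N+2)^{1/3}.\tag7$$
From now on take $\nu=(N+4)^{1/3}$. In the normalized eigenbasis $\phi_j$ of $h_\nu$, the matrix $\nu Q$ is tridiagonal, with diagonal entries $2(j-1)$ and off-diagonal entries $\sqrt{(j+1)(j+N/2)}$.

Consider $d=4$. The Gaussian used in Eq. (7) has energy variance $N/[2(N+2)^{1/3}]$. Temple's inequality gives $e_0(2)>2.27$ and $e_0(4)>5.28$, so $\lambda_*=15/4-e_0(2)$ lies strictly below $\Delta/2$ and $\Gamma$.

Take the normalized trial function $f\propto e^{-r^2}$. Then $(f,h_0f)=5/2$, and $Vf=\sqrt2\,\phi_0$ with $N=4$, $\nu=2$. We have $D_1-\lambda_*=M+Q^2$, where $M\phi_j=(8j+\frac14)\phi_j$. Since $\|Q\chi\|^2\ge2(\eta,Q\chi)-\|\eta\|^2$ for any real $\eta,\chi$,
$$(\phi_0,(M+Q^2)^{-1}\phi_0)\le\|\eta\|^2+(\phi_0-Q\eta,M^{-1}(\phi_0-Q\eta)).$$
Choose $7\eta=-4\phi_0+2\sqrt2\phi_1$, for which $7(\phi_0-Q\eta)=\phi_0+2\sqrt2\phi_1-2\sqrt3\phi_2$. The right side is $(28+\frac{32}{33}+\frac{48}{65})/49<0.607$. Hence $(f,S(\lambda_*)f)<-1.25+1.214<0$, and (A) applies.

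For $d\ge5$ we need a sharper second level, which we obtain by the method of Bazley and Fox [11]. By Cauchy–Schwarz, $Q^2$ is bounded below by the rank-one operator $|Q^2\phi_1)(Q^2\phi_1|/(\phi_1,Q^2\phi_1)$. Thus $e_1(N)\ge\frac34\nu^4+\nu t$, where $t\in(0,4)$ solves the secular equation
$$\frac Xt+\frac{2N}{X(4+t)}=N+4+\frac{N+2}X\left[\frac4{4-t}+\frac{3(N+4)}{2(8-t)}\right],\qquad X=\frac{3N+4}2 .$$
The left side decreases in $t$ and the right side increases. For $N\ge3$ we have $(N+2)/X\le10/13$. At $t=0.7$ the left side exceeds $2.14N+2.85$, while the right side is below $1.16N+5.57$. Therefore
$$e_1(N)\ge(\tfrac34N+3.7)(N+4)^{1/3}\qquad(N\ge3).\tag8$$

Put $\omega=(m+2)^{1/3}$. Convexity gives $\frac34(m+2+k)^{4/3}\ge\frac34\omega^4+k\omega$. Equations (7) and (8) then yield $\Delta\ge1.5\omega$, $\Delta'\ge5.5\omega$ and $\Gamma\ge4\omega$. The virial theorem and the uncertainty principle read
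$$\langle p^2\rangle=2\langle r^4\rangle=\tfrac23e_0(m),\qquad\langle p^2\rangle\langle r^2\rangle\ge m^2/4,\tag9$$
so $\langle r^2\rangle\ge m/2\omega$. In the present units $W^2=4\langle r^2\rangle$, $\delta=m/\langle r^2\rangle$ and $B=16/\Gamma$. Hence
$$W^2\ge2m/\omega,\qquad\delta\le2\omega,\qquad B\le4/\omega,\qquad\Delta_\perp\ge5\omega .$$

For $m\ge4$ take $\mu=3\omega$. The first inequality in Eq. (5) holds because $m+2>4$. With $\lambda=\omega\xi$, the second follows from
$$m(\xi+2/\xi-2)+2(\xi-2)>4/(4-\xi),\qquad0<\xi\le3 .$$
The left side is at least $6\xi+8/\xi-12$. On $(0,1.5]$, $(1.5,2]$ and $(2,3]$ this exceeds $1.8$, $2.3$ and $4$, while the right side is at most $1.6$, $2$ and $4$.

For $m=3$, Eqs. (7) and (8) give $\Gamma>7.5$. Combining Eq. (9) with the gap bound ${\rm var}(r^2)\le4\langle r^2\rangle/\Gamma$ gives
$$\langle r^2\rangle^3+\tfrac8{15}\langle r^2\rangle^2\ge\tfrac98,$$
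so $\langle r^2\rangle>8/9$. Thus $W^2>32/9$, $\delta<27/8$ and $B<32/15$. The first inequality in Eq. (5) holds at $\mu=5$. The second follows from
$$\lambda+\frac{32}{9\lambda}>\frac{27}8+\frac{32}{15(7.5-\lambda)} .$$
For $\lambda\le2$ the left side exceeds $3.77$ and the right side is below $3.763$. On $[2,3]$ and $[3,5]$ the left side has slope at least $0.11$ and $0.6$, while the right side has slope at most $0.106$ and $0.35$. So (C) applies for every $d\ge5$, which completes result 3.

These arguments also apply to the limiting operator itself. Its leading eigenvalue $\lambda_\infty$ is real and positive for $d=3,4$, and non-real with ${\rm Re}\lambda_\infty\ge\Delta/2$ for $d\ge5$. Convergence of the eigenvalues gives result 4:
$$\frac{\ell_{\rm BP}}{(4\ell_pa^2)^{1/3}}\to\frac1{{\rm Re}\lambda_\infty},\qquad\frac H{(4\ell_pa^2)^{1/3}}\to\frac{2\pi}{|{\rm Im}\lambda_\infty|}\quad(d\ge5\text{ for }H).$$

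To recover mean-field theory, let $m\to\infty$ with $g=\gamma m$. Conjugating by $\varpi^{1/2}$ turns $h_0$ into
$$-\partial_\theta^2+\frac{(m-1)(m-3)}{4y(1-y)}+g^2y^2-(m-1)^2 .$$
Up to a constant, the leading potential is $m^2U$ with $U=1/[4y(1-y)]+\gamma^2y^2$. It has a single nondegenerate minimum $y_*<1/2$, which decreases with $\gamma$ and satisfies $1-2y_*=8\gamma^2y_*^3(1-y_*)^2$.

For such a well the harmonic approximation gives the low levels up to $o(m)$ [12]. Thus $\langle y\rangle\to y_*$, both $\Delta/m$ and $\delta/m$ tend to $1/y_*$, and both $\Gamma/m$ and $(\Delta'-\Delta)/m$ tend to $\sqrt{2U_{\theta\theta}}\ge\sqrt2/y_*$. Moreover $B=O(m)$.

So (B) applies if $2W<\delta$ in the limit, and (C) applies with $\mu=1.2\delta$ if $2W>\delta$. The boundary is $16\gamma^2y_*^3=1$, that is, $y_*=\sqrt2-1$ and $\gamma=(1+\sqrt2)^{3/2}/4$. This proves result 5 and reproduces the LGK value of $T_c$.

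Equation (1) also settles whether this Hamiltonian produces the kink-rod structure proposed in Ref. [3]. In $d=3$ the ${\bf u}_i$ lie on a circle. The mean of their polar angles is the accumulated bend, and their difference fixes the twist rate. The potential involves only the difference. The bend is therefore a free Brownian motion of variance $s/2\ell_p$, independent of the entire twist history. Bending is not concentrated in untwisted regions, in agreement with the simulations of Ref. [5].

In conclusion, the twist transition predicted by LGK exists in every dimension $d\ge3$, but oscillatory order is present at the lowest temperatures only for $d\ge5$. In the physical dimension it appears on cooling and then disappears again, so a large-$d$ theory and a simulation of stiff ribbons can both be correct. We have not located the transition points at finite $d$, nor excluded further ones between the regimes treated here. The intervals in result 2 refer to the uniform measure of Eq. (1). The behaviour as $T\to0$ is unchanged by any regularization that adds a bounded, $g$-independent function of $\theta$ to the potential, since such a term vanishes on rescaling.

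**References**

[1] O. Kratky and G. Porod, Rec. Trav. Chim. **68**, 1106 (1949).

[2] R. Everaers, R. Bundschuh and K. Kremer, Europhys. Lett. **29**, 263 (1995).

[3] T. B. Liverpool, R. Golestanian and K. Kremer, Phys. Rev. Lett. **80**, 405 (1998); cond-mat/9705090.

[4] R. Golestanian and T. B. Liverpool, Phys. Rev. E **62**, 5488 (2000); cond-mat/0006126.

[5] B. Mergell, M. R. Ejtehadi and R. Everaers, Phys. Rev. E **66**, 011903 (2002); cond-mat/0112348.

[6] S. Panyukov and Y. Rabin, Phys. Rev. E **62**, 7135 (2000); L. Giomi and L. Mahadevan, Phys. Rev. Lett. **104**, 238104 (2010).

[7] *Barta:* the lowest level of a Schrödinger operator $h$ is at least $\inf(h\chi/\chi)$ for any positive $\chi$ in its domain; J. Barta, C. R. Acad. Sci. Paris **204**, 472 (1937). *Temple:* if a state has mean energy $\bar e$ and variance $v$, and $e'>\bar e$ is a lower bound on the second level, then the lowest level is at least $\bar e-v/(e'-\bar e)$; G. Temple, Proc. R. Soc. A **119**, 276 (1928). *Ky Fan:* the trace of a Hermitian operator on a $k$-dimensional subspace is at least the sum of its $k$ lowest levels; K. Fan, Proc. Natl. Acad. Sci. USA **35**, 652 (1949). For $L$ we apply this to its Hermitian part on an invariant subspace of $L$.

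[8] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966); P. M. Anselone, *Collectively Compact Operator Approximation Theory* (Prentice-Hall, 1971).

[9] H. Feshbach, Ann. Phys. **5**, 357 (1958); H. Mori, Prog. Theor. Phys. **34**, 399 (1965).

[10] C. M. Bender, M. Berry, P. N. Meisinger, V. M. Savage and M. Simsek, J. Phys. A **34**, L31 (2001). This value is not used in our proofs.

[11] N. W. Bazley and D. W. Fox, Phys. Rev. **124**, 483 (1961).

[12] B. Simon, Ann. Inst. H. Poincaré A **38**, 295 (1983).
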